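\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rems}{Remarks}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[Single-well potentials in higher dimensions]{The fundamental spectral
gap with single-well potentials in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the single-well shape of a potential forces a lower bound on
the gap $\Gamma$ between the two lowest Dirichlet eigenvalues of
\[
Hu:=-\Delta u+V(x)u=\lambda u,\qquad x\in\Omega,
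\]
where $\Omega\subset\R^n$ is convex with diameter $D$, and ``single-well''
means that the sublevel sets of $V$ are convex. If $\Omega$ and $V$ are
symmetric under $x\mapsto-x$ and $n\le3$, then $\Gamma\ge c/D^2$ with an
absolute constant $c>0$. There is no such bound for $n\ge4$, even for radial
square wells, and without symmetry there is none for any $n\ge2$. In the
symmetric case we also prove, in every dimension, the sharp result that all odd
states lie at least $3\pi^2/D^2$ above the ground state.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Schr\"odinger operator
\begin{equation}\label{eP}
Hu:=-\Delta u+V(x)u=\lambda u\quad\text{in }\Omega,\qquad
u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^n$ is a bounded, open, convex set of diameter $D$ and $V$
is bounded. Its eigenvalues are $\lambda_1<\lambda_2\le\lambda_3\le\cdots$, and
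its {\em fundamental gap} is
\[
\Gamma(V)=\lambda_2(V)-\lambda_1(V).
\]
We call $V$ a {\em single-well potential} if all the sets $\{V\le s\}$ are
convex. On an interval this is the usual notion. In $\R^n$ it allows convex
functions, increasing functions of convex functions, and square wells of any
convex shape and any depth.

The standard cause of a small gap is tunneling between two wells, and one would
like to know whether a single well is enough to keep the gap open. In one
dimension it is. Ashbaugh and Benguria \cite{AsBe} proved that
$\Gamma\ge3\pi^2/D^2$ for symmetric single-well potentials. Lavine \cite{Lav}
obtained the same inequality for convex potentials, and Horv\'ath \cite{Hor} for
single wells with transition point at the midpoint. Harrell and El Allali
\cite{HaEl} dropped all conditions on the transition point and found that
$D^2\Gamma$ is still bounded away from zero. Robin conditions are treated in
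\cite{AnClHa,AsKi}.

In higher dimensions the theory has rested on convexity of $V$. Singer, Wong,
Yau and Yau \cite{SWYY} proved a bound of order $D^{-2}$, and Andrews and
Clutterbuck \cite{AnCl} reached the sharp constant $3\pi^2$. More recent work
includes a quantitative form for $V=0$ \cite{ABF} and the $p$-Laplacian
\cite{ChHa}. The known estimates for nonconvex potentials depend on the size of
$V$ or on its defect of convexity \cite{KiSi,Yau,AnCl}. Apart from radial
problems, which separate into ordinary differential equations, we know of no
counterpart of the single-well theorems for $n\ge2$. The arguments on an
interval use Sturm theory, and those in $\R^n$ use concavity estimates for the
logarithm of the ground state, which is in general not concave for a single
well.

Here we decide in every dimension whether single wells have a uniform gap.
Suppose first that $\Omega=-\Omega$ and that $V$ is an even single-well
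potential. Our main result, Theorem~\ref{main}, is that
\[
\Gamma(V)\ge c_0/D^2\qquad\text{if }n\le3,
\]
with an absolute constant $c_0>0$. By Theorem~\ref{fail} this is false for every
$n\ge4$, and without symmetry it is false for every $n\ge2$. The small gaps in
dimensions $n\ge4$ come only from even states: Theorem~\ref{odd} shows that in
all dimensions the lowest eigenvalue with an odd eigenfunction satisfies the
sharp inequality
\[
\lambda_{\rm odd}-\lambda_1\ge3\pi^2/D^2 .
\]
This contains both the inequality of Ashbaugh and Benguria and the centrally
symmetric case of the inequality of Andrews and Clutterbuck. We do not obtain
the optimal value of $c_0$, and we do not know whether it is $3\pi^2$ for
$n=2,3$.

Our substitute for log-concavity is that the heat kernel of $H$ is a {\em
mixture} of even log-concave functions. The idea of proving Poincar\'e
inequalities for odd functions one component of a mixture at a time comes from
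Barthe and Klartag \cite{BaKl}, who build on \cite{ENT}. For Theorem~\ref{odd}
we apply it to paths. The bound on the full gap needs a different argument,
since an even state can distinguish the components from each other.

\section{Classes of potentials and of ground states}

By a {\em body} we mean a compact convex set $K=-K$ with nonempty interior.
Balls $B_\rho$ are open and centered at $0$, and functions on $\Omega$ are
extended by zero.

\begin{defi}\label{classes}
For $\Omega=-\Omega$, let $\cS(\Omega)$ be the set of bounded, even, single-well
potentials on $\Omega$.

Let $\cU(\R^d)$ be the set of functions equal a.e.\ to $\int\chi_K\,d\mu(K)$,
where $\mu$ is a finite positive measure on the bodies contained in some ball.
\end{defi}

Functions in $\cU$ are called central unimodal. The following properties are
classical; see \cite{And,Kan}.

\begin{prop}\label{propU}
\hfill
\begin{enumerate}
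\item $\cU$ contains every bounded, even, compactly supported $f\ge0$ with
convex superlevel sets. It is closed under products, tensor products, and
integration over some of the variables.
\item $\cU$ is closed under weak $L^2$ limits of uniformly bounded sequences
supported in a fixed ball.
\item {\rm (Anderson's inequality.)} If $f_1,f_2\in\cU(\R^d)$ and $a\in\R^d$,
then $\int f_1(x)f_2(x-a)\,dx\le\int f_1f_2\,dx$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (1) follows from the layer-cake formula, from the fact that
intersections and products of bodies are bodies, and from Pr\'ekopa's theorem
that marginals of log-concave functions are log-concave. The same theorem shows
that $a\mapsto|K_1\cap(K_2+a)|$ is even and log-concave, which gives (3).

For (2), observe that the total mass of $\mu$ is the essential supremum of the
function it represents. By the Blaschke selection theorem the symmetric compact
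convex subsets of a closed ball form a compact metric space, on which
$K\mapsto\chi_K\in L^1$ is continuous. We pass to a weak limit of the measures
and discard the sets with empty interior.
\end{proof}

\begin{theorem}\label{mixture}
Let $V\in\cS(\Omega)$. Then the kernel $p_t(x,x')$ of $e^{-tH}$ belongs to
$\cU(\R^{2n})$. If $u>0$ is the normalized ground state, then
$u^2\in\cU(\R^n)$.
\end{theorem}

\begin{proof}
Let $\Delta$ denote the Dirichlet Laplacian of $\Omega$. The kernel of
$e^{\tau\Delta}$ is bounded, even, and jointly log-concave \cite[\S6]{BrLi},
and $e^{-\tau V}\chi_\Omega$ is even with convex superlevel sets. By
Proposition~\ref{propU}(1), the kernel of $(e^{\tau\Delta}e^{-\tau V})^J$, with
$\tau=t/J$, is in $\cU$. These kernels are bounded by
$e^{t\|V\|_\infty}(4\pi t)^{-n/2}$, and they converge weakly to $p_t$ by
Trotter's formula. Hence $p_t\in\cU$.

The kernels $e^{\lambda_1t}p_t$, $t\ge1$, are uniformly bounded and converge in
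$L^2$ to $u(x)u(x')$. Integrating over $x'$ gives $u\in\cU$, and so
$u^2\in\cU$.
\end{proof}

\section{Bounds on the gap}

\subsection{Symmetric single wells in dimension at most three}

\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ with the following property. If $n\le3$,
$\Omega=-\Omega\subset\R^n$ is a bounded convex domain of diameter $D$, and
$V\in\cS(\Omega)$, then
\[
\Gamma(V)\ge c_0/D^2 .
\]
\end{theorem}

It suffices to treat $n=3$, since for $n<3$ we may replace $\Omega$ by
$\Omega\times(-\epsilon,\epsilon)^{3-n}$ and let $\epsilon\to0$. In this
subsection $c$ and $C$ are positive absolute constants that may change from line
to line.

The plan is as follows. If the gap is small, the positive and negative parts of
a second eigenfunction are disjointly supported functions of low energy.
Lemma~\ref{spread} shows that two such functions cannot live on comparable
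length scales. Lemmas~\ref{flat} and~\ref{notrap} show that one of them cannot
be trapped on a much smaller scale than the other.

Write $\lambda=\lambda_1$, and let $\cF$ be the set of nonnegative functions in
$H^1_0(\Omega)$. For $\varphi\in H^1_0(\Omega)$ the ground-state representation
reads
\begin{equation}\label{gsr}
q(\varphi)^2:=\int|\nabla\varphi|^2+(V-\lambda)\varphi^2
=\int|\nabla(\varphi/u)|^2u^2 .
\end{equation}
By Theorem~\ref{mixture} we can fix a representation $u^2=\int\chi_K\,d\mu(K)$.

The product $D^2\Gamma$ is invariant under scaling. We choose the unit of length
so that
\[
\sup\{\rho>0:\ B_\rho\subset\Omega\ \text{ and }\ V\le\lambda+\rho^{-2}
\text{ on }B_\rho\}=1 .
\]
In particular $D\ge2$. The symmetric convex set $\{V\le\lambda+\frac14\}$ does
not contain $B_2$. It therefore lies in the slab $|z|\le2$ for suitable
orthonormal coordinates $x=(y,z)\in\R^2\times\R$. The set
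\[
W:=\{x\in\Omega:\ V(x)\le\lambda+1,\ |z|\le2\}
\]
is symmetric and convex, and
\[
B_1\subset W,\qquad V\le\lambda+1\text{ on }W,\qquad
V\ge\lambda+\tfrac14\text{ on }\Omega\setminus W.
\]
``Projection'' will always mean projection onto the $y$-plane. Since
$\frac1{10}W+B_{2/5}\subset\frac12W$,
\begin{equation}\label{cyl}
(y,z)\in\tfrac12W\quad\text{if $y$ is in the projection of $\tfrac1{10}W$ and
$|z|<\tfrac1{10}$.}
\end{equation}
We measure functions on the scale $r\ge2$ by
\[
\langle f_1,f_2\rangle_r:=\frac1{r^2}\int_{\R^3}f_1f_2\,e^{-|y|/r}\,dx,
\qquad\|f\|_r:=\langle f,f\rangle_r^{1/2}.
\]

For a body $K$ and $Z\ge2$, put $K_Z=K\cap ZW$ and
$m_K(\rho)=\|\chi_{K_Z}\|_\rho^2$. The length of the vertical section of $K_Z$
over $y$ is an even concave function on the projection of $K_Z$. Let $2h_K$ be
its value at $y=0$. It follows that
\begin{equation}\label{mono}
m_K(\rho)\text{ is nonincreasing in }\rho,\qquad m_K(\rho)\le4\pi h_K.
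\end{equation}
We call $K$ {\em $t$-wide} if the projection of $K_Z$ contains the disk $|y|<t$.
In that case the sections over $|y|<t/2$ have length at least $h_K$. Otherwise
we call $K$ {\em $t$-narrow}, and then
\begin{equation}\label{narrow}
m_K(r)\le e\,\frac tr\,m_K(t)\qquad\text{for }r\ge t.
\end{equation}
Indeed, after a rotation $|y_1|\le t$ on $K_Z$. The area $A(y_2)$ of the section
of $K_Z$ at fixed $y_2$ is even and log-concave, hence nonincreasing in $|y_2|$.
Therefore
\[
r^2m_K(r)\le\int Ae^{-|y_2|/r}dy_2\le\frac rt\int Ae^{-|y_2|/t}dy_2
\le\frac rt\,e\,t^2m_K(t).
\]

\begin{lemma}\label{tools}
Let $\varphi\in\cF$ and $r,Z\ge2$.
\begin{enumerate}
\item $\|\varphi\chi_{(ZW)^c}\|_r\le2q(\varphi)+8Z^{-1}\|\varphi\chi_{ZW}\|_r$.
\item There is $\omega\in\cF$, continuous in $\Omega$, with
$\|\omega-\varphi\|_{L^2}\le q(\varphi)$ and
\[
\|\omega\|_{L^{5/2}(S(y_0))}\le C\omega(x_0)\quad\text{for all }
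x_0=(y_0,z_0)\in\tfrac12W,
\]
where $S(y_0):=\{(y,z)\in\frac12W:|y-y_0|\le1\}$.
\item Let $c_K$ be the mean of $\varphi/u$ over $K_Z$ with respect to
$e^{-|y|/r}dx$, and set $G=\int c_K^2\chi_{K_Z}\,d\mu$, so that
$\|\sqrt G\|_\rho^2=\int c_K^2m_K(\rho)\,d\mu$. For $2\le\rho\le r$,
\[
\|\varphi\chi_{ZW}-\sqrt G\|_\rho\le E:=C(r+Z)\rho^{-1}q(\varphi).
\]
If $\tilde c_K$ and $\tilde E$ correspond to another function
$\tilde\varphi\in\cF$, then
\[
\Big|\langle\varphi\chi_{ZW},\tilde\varphi\rangle_\rho
-\int c_K\tilde c_Km_K(\rho)\,d\mu\Big|
\le E\|\tilde\varphi\|_\rho+\tilde E\|\varphi\|_\rho+E\tilde E .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta=e^{-|y|/(2r)}\min\{1,\operatorname{dist}(x,W)/(Z-1)\}$. The
second factor vanishes on $W$, and it equals $1$ outside $ZW\supset W+B_{Z-1}$.
Using both expressions in \eqref{gsr}, we get
\[
\tfrac12\|\zeta\varphi\|_{L^2}\le q(\zeta\varphi)\le q(\varphi)
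+\frac1{2r}\|\zeta\varphi\|_{L^2}+\frac r{Z-1}\|\varphi\chi_{ZW}\|_r .
\]
Since $r\ge2$, the middle term on the right can be absorbed. Now divide by $r$.

(2) Take $\omega=(H-\lambda+1)^{-1}\varphi\ge0$. It lies in
$H^2_{\rm loc}(\Omega)$, so it is continuous, and the $L^2$ bound follows from
the spectral theorem. In the interior of $W$ we have
$-\Delta\omega+2\omega\ge0$, and $B_{1/2}+x\subset W$ for $x\in\frac12W$. The
weak Harnack inequality \cite[Theorem 8.18]{GiTr}, which holds for exponents
$p<n/(n-2)=3$, gives
\[
\|\omega\|_{L^{5/2}(B_{1/4}+x)}\le C\inf_{B_{1/8}+x}\omega .
\]
The set $S(y_0)$ is convex and has diameter at most $3$, so chains of a bounded
number of such balls prove the claim.

(3) We use the Poincar\'e inequality of Kannan, Lov\'asz and Simonovits
\cite{KLS} and Bobkov \cite{Bob}: every log-concave probability measure $\nu$
satisfies
\[
\operatorname{Var}_\nu(g)\le C\int|x|^2d\nu\int|\nabla g|^2d\nu .
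\]
Let $\nu$ be proportional to $\chi_{K_Z}e^{-|y|/r}dx$. Then $|z|\le2Z$ on its
support, and $\int|y|^2d\nu\le6r^2$ because the section length is nonincreasing
along rays. Take $g=\varphi/u$ and integrate over $K$. By \eqref{gsr},
\[
\iint_{K_Z}(g-c_K)^2e^{-|y|/r}dx\,d\mu\le C(r+Z)^2q(\varphi)^2 .
\]
Thus $g-c_K$ has norm at most $E$ in
$L^2(\rho^{-2}\chi_{K_Z}e^{-|y|/\rho}dx\,d\mu)$. The inner product of
$\varphi/u$ and $\tilde\varphi/u$ in this space is
$\langle\varphi\chi_{ZW},\tilde\varphi\rangle_\rho$, which gives the second
assertion. The first follows from the pointwise bound
$|\varphi\chi_{ZW}-\sqrt G|^2\le\int(g-c_K)^2\chi_{K_Z}\,d\mu$.
\end{proof}

Fix $M=10^6$. We say that $\varphi$ is {\em diffuse on the scale} $r\ge2$ if
either $r<2M$ or $\|\varphi\|_{r/M}\le M^{1/4}\|\varphi\|_r$. Let
\[
\cC_r:=\{(y,z):\ |y|<r/(20M),\ |z|<\tfrac1{10}\}.
\]

\begin{lemma}\label{spread}
There is an absolute constant $c_1>0$ such that, if $\varphi\in\cF$ is diffuse
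on the scale $r$, then
\[
\big\|(c_1\|\varphi\|_r-\varphi)_+\big\|_{L^2(\cC_r)}\le Cr\,q(\varphi).
\]
\end{lemma}

\begin{proof}
Normalize $\|\varphi\|_r=1$. We may assume that $q(\varphi)$ is less than any
given absolute constant, since otherwise the inequality is trivial. Apply
Lemma~\ref{tools} with $Z=2$. Part (1) gives
$1\le5\|\varphi\chi_{2W}\|_r+2q(\varphi)$, so part (3) gives
$\|\sqrt G\|_r\ge\frac16$. We claim that
\begin{equation}\label{claim}
\cC_r\subset\tfrac12W\qquad\text{and}\qquad
\int_{S(y_0)}G\ge c\quad\text{for }|y_0|<r/(20M).
\end{equation}

Suppose first that $r<2M$. Then $\cC_r\subset B_{1/2}\subset S(y_0)$. By
convexity, $|K_2\cap B_\rho|\le(2\rho)^3|K_2\cap B_{1/2}|$ for $\rho\ge\frac12$.
Hence $m_K(r)\le C|K_2\cap B_{1/2}|$, and \eqref{claim} follows.

Now let $r\ge2M$ and $t=r/M$. By hypothesis and part (3),
$\|\sqrt G\|_t\le2M^{1/4}$. By \eqref{narrow}, the $t$-narrow bodies contribute
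at most $4eM^{-1/2}<\frac1{72}$ to $\int c_K^2m_K(r)\,d\mu$. The $t$-wide bodies
therefore contribute at least $\frac1{72}$. In particular the projection of $2W$
contains the disk $|y|<t$, and \eqref{cyl} shows that $\cC_r\subset\frac12W$. If
$K$ is $t$-wide, the set $\frac14K_2\subset K_2\cap\frac12W$ has sections of
length at least $h_K/4$ over $|y|<t/8$. Since $t\ge2$ and $|y_0|<t/20$,
\[
|K_2\cap S(y_0)|\ge ch_K\ge cm_K(r).
\]
This proves \eqref{claim}.

For $x_0\in\cC_r$, \eqref{claim} and part (2) yield
\[
c\le\|\sqrt G\|_{L^2(S(y_0))}\le C\omega(x_0)+\|\sqrt G-\omega\|_{L^2(S(y_0))}.
\]
So, for a suitable $c_1$,
\[
(c_1-\varphi(x_0))_+\le|\omega-\varphi|(x_0)+C\|\sqrt G-\omega\|_{L^2(S(y_0))}.
\]
Square and integrate over $\cC_r$. By parts (2) and (3), the result is at most
$Cr^2q(\varphi)^2$.
\end{proof}

The next lemma says that a function of low energy whose norm does not grow as
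the scale decreases is nearly independent of $y$.

\begin{lemma}\label{flat}
Let $N$ be larger than a suitable absolute constant, let $r\ge2N$, and put
$\rho=r/N$. Suppose that $\varphi\in\cF$ satisfies
\begin{equation}\label{flathyp}
\|\varphi\|_r=1,\qquad\|\varphi\|_\rho\le1+N^{-2},\qquad q(\varphi)\le N^{-2}.
\end{equation}
Then there is $\psi\in\cU(\R)$ with $c\le\int\psi^2\,dz\le C$ and
\[
\int_{|y|<2\rho}\big(\varphi(y,z)-\psi(z)\big)^2dx\le CN^{-1/10}\rho^2 .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{tools} with $Z=\sqrt N$. It gives
$\|\varphi-\sqrt G\|_s\le C/Z$ for $s=\rho$ and $s=r$, and hence
\[
\int c_K^2\big(m_K(\rho)-m_K(r)\big)\,d\mu\le C/Z .
\]
The integrand is nonnegative by \eqref{mono}. Put $t=r/6$. For $t$-narrow
bodies, \eqref{mono} and \eqref{narrow} give $m_K(r)\le\frac12m_K(\rho)$, so
these bodies contribute at most $C/Z$ to $\int c_K^2m_K(\rho)\,d\mu$. If $G_1$
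is the part of $G$ coming from the $t$-wide bodies, we thus have
\begin{equation}\label{G1}
\|\varphi-\sqrt{G_1}\|_\rho^2\le C/Z .
\end{equation}
Set
\[
U(z):=\int_{t\text{-wide}}c_K^2\,\chi_{\{|z|<h_K\}}\,d\mu .
\]
For $t$-wide bodies, $ch_K\le m_K(r)\le Ch_K$. Hence $c\le\int U\,dz\le C$.

Let $\beta=12/N$ and $d=4\beta Z=48/Z$, and consider $|y|<2\rho=\beta t$. If $K$
is $t$-wide, then $K_Z$ contains two points $\pm(y/\beta,z')$ with $|z'|\le2Z$.
Also $h_K\le2Z$. Convex combinations of $(y/\beta,z')$ with the central section
show that the section over $y$ contains $\{|z|<h_K-d\}$. Convex combinations of
$-(y/\beta,z')$ with the section over $y$ show that this section is contained in
$\{|z|\le h_K+d\}$. Consequently
\[
G_1(y,z)\ge U(|z|+d),\qquad G_1(y,z)\le U(|z|-d)\quad\text{for a.e. }|z|>d .
\]
Define $\psi(z)=U(|z|+d)^{1/2}$. This function is bounded, even, nonincreasing
in $|z|$, and compactly supported, so $\psi\in\cU(\R)$. The two inequalities
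give
\begin{equation}\label{layer}
\int(\sqrt{G_1}-\psi)^2dz\le\int(G_1-\psi^2)\,dz\le\int_{|z|<2d}G_1\,dz .
\end{equation}

It remains to estimate the mass in the layer $\Sigma=\{|y|<2\rho,\ |z|<2d\}$.
The projection of $ZW$ contains the disk $|y|<t$. For large $N$, therefore,
\eqref{cyl} shows that
\[
\Sigma\subset\cC:=\{|y|<2\rho,\ |z|<\tfrac1{10}\}\subset\tfrac12W .
\]
For $x_0\in\cC$, H\"older's inequality and Lemma~\ref{tools}(2) give
$\int_{\Sigma\cap S(y_0)}\omega^2\le Cd^{1/5}\omega(x_0)^2$. Integrating over
$x_0\in\cC$, we find
\[
\int_\Sigma\omega^2\le Cd^{1/5}\int_\cC\omega^2\le Cd^{1/5}\rho^2 .
\]
With \eqref{G1} this gives $\int_\Sigma G_1\le CN^{-1/10}\rho^2$. The asserted
approximation follows from \eqref{G1} and \eqref{layer}. Finally,
$\int\psi^2\le\int U\le C$, and $\int G_1(y,z)\,dz\ge\frac12\int U\ge c$ for
$|y|<2\rho$. So the average of \eqref{layer} over this disk shows that
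$\int\psi^2\ge c$.
\end{proof}

We now show that one flat function excludes trapped states on all much smaller
scales.

\begin{lemma}\label{notrap}
There are absolute constants $\eta>0$, $R\ge L\ge2$ and $N\ge2$ with the
following property. Suppose that some $\varphi_0\in\cF$ satisfies
\eqref{flathyp} on a scale $r\ge2N$. If $0\ne\varphi\in\cF$ is diffuse on a
scale $t\le r/(NR)$ and $q(\varphi)\le\eta\|\varphi\|_t$, then
\[
\|\varphi\|_{Lt}>L^{-1/4}\|\varphi\|_t .
\]
\end{lemma}

\begin{proof}
We shall choose $L$ first and $\eta$ second. The symbol $o(1)$ denotes a
quantity bounded by a function of $L$ and $\eta$ that tends to $0$ as $\eta\to0$
with $L$ fixed. The constants $c,C$ do not depend on $L$ or $\eta$.

A logarithmic cutoff in the plane provides $R\ge L$ and a Lipschitz, radial,
nonincreasing function $\Theta$ on $\R^2$ with
\[
\Theta=1\text{ for }|y|\le1/\eta,\qquad\Theta=0\text{ for }|y|\ge R,\qquad
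\int|\nabla\Theta|^2dy\le\eta^2 .
\]
Take $N$ so large that Lemma~\ref{flat} applies and $R^2N^{-1/10}\le\eta^2$. Let
$\rho=r/N$, and let $\psi$ be the function that Lemma~\ref{flat} associates with
$\varphi_0$.

{\em Step 1: a flat function of low energy on the scale $t$.}
Let $P=e^{-t^2(H-\lambda)}$, extended by zero to $L^2(\R^3)$. The quadratic form
$\cD(f)=\int f\,(1-P)f$ satisfies $0\le\cD(f)\le\|f\|_{L^2}^2$, and
$\cD(f)\le t^2q(f)^2$ for $f\in H^1_0(\Omega)$. For $a\in\R^2$ with $|a|<\rho$,
put $\Theta_a(y)=\Theta((y-a)/t)$ and $\theta_a=\Theta_a\psi$. Since
$Rt\le\rho$, these functions are supported in $|y|<2\rho$. By \eqref{gsr},
\begin{align*}
\cD(\theta_a)&\le2\|\Theta_a(\psi-\varphi_0)\|_{L^2}^2
+2t^2q(\Theta_a\varphi_0)^2\\
&\le2\|\Theta_a(\psi-\varphi_0)\|_{L^2}^2+4t^2q(\varphi_0)^2
+4t^2\int|\nabla\Theta_a|^2\varphi_0^2 .
\end{align*}
We average over $|a|<\rho$, using Lemma~\ref{flat} and
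$\int_{|y|<2\rho}\varphi_0^2\le C\rho^2$. The average is at most
\[
Ct^2\big(R^2N^{-1/10}+N^{-4}+\eta^2\big)\le C\eta^2t^2 .
\]
Both the kernel of $P$ and $\theta_0(x)\theta_0(x')$ belong to $\cU(\R^6)$.
Anderson's inequality therefore gives
$\int\theta_aP\theta_a\le\int\theta_0P\theta_0$ for every $a$. Since
$\theta_a$ and $\theta_0$ have the same $L^2$ norm,
$\cD(\theta_0)\le\cD(\theta_a)$, and so $\cD(\theta_0)\le C\eta^2t^2$.

Put $F=P\theta_0\in\cF$. By the spectral theorem,
\[
\|F-\theta_0\|_{L^2}^2\le\cD(\theta_0)\le C\eta^2t^2,\qquad
q(F)^2\le t^{-2}\cD(\theta_0)\le C\eta^2 .
\]
The number $\kappa:=\|\psi\|_s=(2\pi\int\psi^2)^{1/2}$ is independent of $s$,
and $c\le\kappa\le C$. As $\theta_0=\psi$ for $|y|\le t/\eta$, we conclude that
\begin{equation}\label{Fflat}
\|F\|_s=\kappa+o(1)\qquad\text{for }\max\{2,t/M\}\le s\le Lt .
\end{equation}

{\em Step 2: the overlap with $\varphi$.}
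Normalize $\|\varphi\|_t=1$. By \eqref{Fflat}, $F$ is diffuse on the scale $t$
when $\eta$ is small. Lemma~\ref{spread} and Chebyshev's inequality then show
that $\varphi\ge c$ and $F\ge c$ on at least half of $\cC_t$. Hence
\begin{equation}\label{overlap}
\langle\varphi,F\rangle_t\ge c_2
\end{equation}
with an absolute constant $c_2>0$.

For an upper bound we apply Lemma~\ref{tools}(3) on the scale $Lt$ with $Z=L$.
Let $c_K$ and $\tilde c_K$ be the means belonging to $\varphi$ and $F$. The
errors $E,\tilde E$ are $o(1)$ on both scales $s=t$ and $s=Lt$. On these scales
Lemma~\ref{tools}(1) gives $\|F\chi_{(LW)^c}\|_s\le C/L+o(1)$. Together with
\eqref{Fflat}, this implies
\[
\int\tilde c_K^2\big(m_K(t)-m_K(Lt)\big)\,d\mu\le C/L^2+o(1).
\]
We now use \eqref{mono} and the Cauchy--Schwarz inequality:
\begin{align*}
\langle\varphi,F\rangle_t
&\le\int c_K\tilde c_K\,m_K(Lt)\,d\mu
+\int c_K\tilde c_K\big(m_K(t)-m_K(Lt)\big)\,d\mu+\frac CL+o(1)\\
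&\le C\|\varphi\|_{Lt}+\frac CL+o(1).
\end{align*}
Fix $L$ so that $CL^{-1/4}+C/L\le c_2/2$, and then fix $\eta$ sufficiently
small. The inequality $\|\varphi\|_{Lt}\le L^{-1/4}$ would contradict
\eqref{overlap}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\varphi_+$ and $\varphi_-$ be the positive and negative parts of a second
eigenfunction. They are nonzero elements of $\cF$, and
$q(\varphi_\pm)^2=\Gamma\|\varphi_\pm\|_{L^2}^2$. Since $\Omega\subset B_{D/2}$,
\[
q(\varphi_\pm)\le\delta\|\varphi_\pm\|_D,\qquad\delta:=(2D^2\Gamma)^{1/2}.
\]
Take the constants of Lemma~\ref{notrap}. We must bound $\delta$ from below, so
we may assume that $\delta\le\min\{\eta,N^{-2}\}$.

Let $s$ be the first member of the sequence $D,D/N,D/N^2,\dots$ such that either
$s<2N$, or
\begin{equation}\label{stop}
\|\varphi\|_{s/N}\le(1+N^{-2})\|\varphi\|_s\quad\text{for }\varphi=\varphi_+
\text{ or for }\varphi=\varphi_- .
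\end{equation}
Then $s\ge2$. Both norms increased at every earlier step, so
$\|\varphi_\pm\|_s\ge\|\varphi_\pm\|_D$. Let $t_\pm$ maximize
$t^{1/4}\|\varphi_\pm\|_t$ over $2\le t\le s$. Then $\varphi_\pm$ is diffuse on
the scale $t_\pm$. Moreover $\|\varphi_\pm\|_{t_\pm}\ge\|\varphi_\pm\|_s$, and
hence
\[
q(\varphi_\pm)\le\delta\|\varphi_\pm\|_{t_\pm}.
\]

We claim that $t_\pm\ge s/(NR)$. This is clear if $s<2N$. Otherwise
\eqref{stop} holds, so a multiple of $\varphi_+$ or $\varphi_-$ satisfies
\eqref{flathyp} on the scale $s$. If $t_\pm<s/(NR)$, then $Lt_\pm\le s$, and
maximality gives
$\|\varphi_\pm\|_{Lt_\pm}\le L^{-1/4}\|\varphi_\pm\|_{t_\pm}$. This contradicts
Lemma~\ref{notrap}.

Thus the cylinder $\cC_{s/(NR)}$, of volume $cs^2/(NR)^2$, is contained in both
$\cC_{t_+}$ and $\cC_{t_-}$. By Lemma~\ref{spread}, each of $\varphi_\pm$
vanishes on a subset of this cylinder of volume at most $Cs^2\delta^2$. But at
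every point at least one of them vanishes. Therefore $\delta\ge c/(NR)$. \qed

\subsection{Odd states in all dimensions}

\begin{theorem}\label{odd}
Let $\Omega=-\Omega\subset\R^n$ be a bounded convex domain of diameter $D$,
where $n\ge1$, and let $V$ be a finite sum of potentials in $\cS(\Omega)$. Then
the lowest eigenvalue of \eqref{eP} with an odd eigenfunction satisfies
\[
\lambda_{\rm odd}-\lambda_1\ge\frac{3\pi^2}{D^2}.
\]
The constant is optimal in every dimension.
\end{theorem}

\begin{rems}
\item
1. If $n=1$, the second eigenfunction is odd. If $V$ is even and convex, then
$u^2$ is log-concave \cite{BrLi}, and $\lambda_2=\lambda_{\rm odd}$ by
\cite[Theorem 3]{BaKl}. In these two cases the theorem is the inequality of
\cite{AsBe} and the symmetric case of that of \cite{AnCl}, respectively.
\item
2. Sums of single wells include many-body potentials
$\sum_{i<j}v_{ij}(|x_i-x_j|)$ with arbitrary bounded nondecreasing $v_{ij}$.
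\end{rems}

We need a time-dependent form of the estimates of Andrews and Clutterbuck
\cite{AnCl}. We prove it by reflection coupling, which was applied to the gap in
\cite{GLL}. The supermartingale below is adapted from Conforti
\cite[Theorem 2.1]{Con}.

Fix $D'>D$, and put $k=\pi/D'$ and $\alpha(s)=k\tan ks$. Then
$\alpha''=2\alpha\alpha'$. Choose $h_0(x)=e^{-A|x|^2}$ with $A$ so large that
$2As\ge\alpha(s)$ on $[0,D/2]$.

\begin{lemma}\label{coupling}
Let $w_1,\dots,w_J$ be smooth, positive, bounded, even, log-concave functions on
$\R^n$. Let $T=J\tau$ and
$\mathcal A=e^{\tau\Delta}w_1e^{\tau\Delta}w_2\cdots e^{\tau\Delta}w_J$, where
$\Delta$ is the Dirichlet Laplacian of $\Omega$. If $f$ is odd and
$1$-Lipschitz, then
\begin{equation}\label{decay}
|\mathcal A(fh_0)|\le D'e^{-3k^2T}\mathcal Ah_0\qquad\text{in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Define $h(T,\cdot)=h_0$ and, for $(j-1)\tau\le t<j\tau$,
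\[
h(t,\cdot)=e^{(j\tau-t)\Delta}w_j\,e^{\tau\Delta}w_{j+1}\cdots
e^{\tau\Delta}w_Jh_0 .
\]
On each of these time intervals, up to its end points, $h$ is smooth and
positive in $\Omega$ and solves $h_t+\Delta h=0$. It is log-concave in $x$ by
\cite{BrLi}, and $h(j\tau-,\cdot)=w_jh(j\tau,\cdot)$. Put $b=-\nabla\log h$. The
diffusion
\[
dX=-2b(t,X)\,dt+\sqrt2\,dB
\]
is the Doob transform of killed Brownian motion by $h$. It stays in $\Omega$ up
to time $T$, and
\begin{equation}\label{doob}
\mathbb E_xf(X_T)=\mathcal A(fh_0)(x)/\mathcal Ah_0(x).
\end{equation}
Since $b_t+\Delta b-2(b\cdot\nabla)b=0$, the process $b(t,X_t)$ is a local
martingale between the times $j\tau$.

Let $X'$ be a second copy, driven by $(I-2\mathbf e\mathbf e^{\mathsf T})\,dB$,
where $\mathbf e=(X'-X)/|X'-X|$, until it meets $X$. After that let $X'=X$. Set
\[
\rho=\tfrac12|X'-X|,\qquad v=b(t,X')-b(t,X),\qquad Y=v\cdot\mathbf e .
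\]
Log-concavity gives $Y\ge0$. Before the meeting time, It\^o's formula gives
\[
d\rho=-Y\,dt-\sqrt2\,\mathbf e\cdot dB,\qquad
d\mathbf e=-\rho^{-1}v^\perp\,dt,
\]
where $v^\perp=v-Y\mathbf e$. So $Y$ has the nonpositive drift
$-|v^\perp|^2/\rho$. Its jumps at the times $j\tau$ are also nonpositive,
because $w_j$ is log-concave. The drift of $-2\alpha(\rho)$ is
\[
2Y\alpha'-2\alpha''=2\alpha'\,(Y-2\alpha).
\]
It follows that
\[
\exp\Big(-2\int_0^t\alpha'(\rho_s)\,ds\Big)\big(Y_t-2\alpha(\rho_t)\big)
\]
is a local supermartingale. It is bounded below by $-2\alpha(D/2)$ and tends to
zero at the meeting time. By the choice of $h_0$ it is nonnegative at time $T$.
By Fatou's lemma its initial value is nonnegative. Since the initial time and
points are arbitrary, $Y\ge2\alpha(\rho)$ throughout.

The drift of $\sin k\rho$ is therefore
\[
-k^2\sin k\rho-kY\cos k\rho\le-3k^2\sin k\rho .
\]
Thus $\mathbb E\sin k\rho_T\le e^{-3k^2T}$, and
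$\mathbb E\rho_T\le D'e^{-3k^2T}$. Now start $X$ and $X'$ at $x$ and $-x$. The
function \eqref{doob} is odd, so its absolute value at $x$ equals
$\frac12|\mathbb E(f(X_T)-f(X'_T))|$, which is at most $\mathbb E\rho_T$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{odd}.}
The convolutions of $\chi_K$ with Gaussians are admissible weights in
Lemma~\ref{coupling}, and they converge to $\chi_K$ boundedly and a.e. Hence
\eqref{decay} holds when each $w_j$ is the indicator function of a body. Both
$\mathcal A(fh_0)$ and $\mathcal Ah_0$ are linear in each $w_j$, so
\eqref{decay} holds for all $w_j\in\cU(\R^n)$.

By Proposition~\ref{propU}(1) we may take $w_j=e^{-\tau V}\chi_\Omega$. Letting
$J\to\infty$ with $T$ fixed, we obtain from Trotter's formula
\[
|e^{-TH}(fh_0)|\le D'e^{-3k^2T}e^{-TH}h_0 .
\]
Let $u_{\rm odd}$ be a normalized odd eigenfunction for $\lambda_{\rm odd}$, and
choose $f$ with $\int fh_0u_{\rm odd}\ne0$. Then
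\[
e^{-\lambda_{\rm odd}T}\Big|\int fh_0u_{\rm odd}\Big|
\le D'e^{-(3k^2+\lambda_1)T}\|h_0\|_{L^2(\Omega)} .
\]
Let $T\to\infty$ and then $D'\to D$. Optimality follows by taking $V=0$ on the
boxes $(-1,1)\times(-\epsilon,\epsilon)^{n-1}$ and letting $\epsilon\to0$. \qed

\subsection{Square wells that close the gap}

Finally we show that neither the restriction on the dimension nor the symmetry
can be removed from Theorem~\ref{main}. The first part of the next theorem
reflects the familiar fact that point interactions exist only for $n\le3$
\cite{AGHH}.

\begin{theorem}\label{fail}
Let $\Omega\subset\R^n$ be any bounded convex domain. Consider the single-well
potentials $V=-m\chi_{B_\epsilon+p}$, where $m>0$ and
$B_\epsilon+p\subset\Omega$.
\begin{enumerate}
\item If $n\ge4$, then $\inf_{m,\epsilon}\Gamma(V)=0$ for each fixed
$p\in\Omega$. In particular, if $\Omega=-\Omega$, the infimum of $\Gamma$ over
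$\cS(\Omega)$ is zero.
\item If $n\ge2$, then $\inf_{m,\epsilon,p}\Gamma(V)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda$, $\Phi$ and $\mathcal G$ be the first eigenvalue, the normalized
positive ground state, and the Green function of $-\Delta$ on $\Omega$. Fix
$0<\delta<\Lambda$, and suppose that
\begin{equation}\label{green}
\|\mathcal G(\cdot,p)\|_{L^2}>2\Phi(p)/\delta .
\end{equation}
For each small $\epsilon$, choose $m$ by continuity so that
$\lambda_1(V)=\Lambda-\delta$. Let $u$ be the normalized positive ground state,
and put $\sigma=-Vu\ge0$. From $-\Delta u=(\Lambda-\delta)u+\sigma$ we obtain
\[
u\ge\int\mathcal G(\cdot,x')\sigma(x')\,dx',\qquad
\int\Phi\sigma=\delta\int\Phi u .
\]
As $\epsilon\to0$, the probability densities $\sigma/\int\sigma$ concentrate at
$p$. The first relation and Fatou's lemma give
$\limsup\int\sigma\le\|\mathcal G(\cdot,p)\|_{L^2}^{-1}$. The second relation
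and \eqref{green} then give $\int\Phi u\le\frac12$ for small $\epsilon$.

The test function $\Phi-(\int\Phi u)u$ is orthogonal to $u$ and has squared norm
at least $\frac34$. The quadratic form of $H-\lambda_1$ has the same value on it
as on $\Phi$, and this value is at most $\delta$ because $V\le0$. Hence
$\Gamma(V)\le4\delta/3$.

It remains to arrange \eqref{green}. For $n\ge4$ it holds at every $p$, since
$|x-p|^{2-n}$ is not locally square integrable.

For $n\ge2$, take a ball $B\subset\Omega$ that touches $\partial\Omega$ at a
point $p_0$, and let $p\to p_0$ along the radius of $B$. Comparison with a
quadratic barrier on a supporting slab shows that
$\Phi(p)\le C_\Omega|p-p_0|$. On the other hand, $\mathcal G$ dominates the
Green function $\mathcal G_B$ of $B$, and $\mathcal G_B(x,p)/|p-p_0|$ tends to
the Poisson kernel of $B$ with pole $p_0$. In an interior cone at $p_0$ this
kernel is comparable to $|x-p_0|^{1-n}$, so it is not in $L^2(B)$. By Fatou's
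lemma, \eqref{green} holds for $p$ sufficiently near $p_0$.
\end{proof}

\begin{thebibliography}{00}

\bibitem{AGHH}
S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and H. Holden,
{\em Solvable models in quantum mechanics}, 2nd ed.,
AMS Chelsea, Providence, 2005.

\bibitem{ABF}
V. Amato, D. Bucur, and I. Fragal\`a,
{\em The geometric size of the fundamental gap}, arXiv:2407.01341.

\bibitem{And}
T.~W. Anderson,
{\em The integral of a symmetric unimodal function over a symmetric convex set
and some probability inequalities},
Proc. Amer. Math. Soc. 6 (1955) 170--176.

\bibitem{AnCl}
B. Andrews and J. Clutterbuck,
{\em Proof of the fundamental gap conjecture},
J. Amer. Math. Soc. 24 (2011) 899--916.

\bibitem{AnClHa}
B. Andrews, J. Clutterbuck, and D. Hauer,
{\em The fundamental gap for a one-dimensional Schr\"odinger operator with Robin
boundary conditions},
Proc. Amer. Math. Soc. 149 (2021) 1481--1493.

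\bibitem{AsBe}
M.~S. Ashbaugh and R. Benguria,
{\em Optimal lower bound for the gap between the first two eigenvalues of
one-dimensional Schr\"odinger operators with symmetric single-well potentials},
Proc. Amer. Math. Soc. 105 (1989) 419--424.

\bibitem{AsKi}
M.~S. Ashbaugh and D. Kielty,
{\em Spectral gaps of 1-D Robin Schr\"odinger operators with single-well
potentials}, arXiv:2006.00308.

\bibitem{BaKl}
F. Barthe and B. Klartag,
{\em Spectral gaps, symmetries and log-concave perturbations}, arXiv:1907.01823.

\bibitem{Bob}
S.~G. Bobkov,
{\em Isoperimetric and analytic inequalities for log-concave probability
measures}, Ann. Probab. 27 (1999) 1903--1921.

\bibitem{BrLi}
H.~J. Brascamp and E.~H. Lieb,
{\em On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems,
including inequalities for log concave functions, and with an application to the
diffusion equation}, J. Funct. Anal. 22 (1976) 366--389.

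\bibitem{ChHa}
R. Chen and D. Hauer,
{\em Fundamental gaps for the Dirichlet $p$-Laplacian on convex domains},
arXiv:2608.13443.

\bibitem{Con}
G. Conforti,
{\em Weak semiconvexity estimates for Schr\"odinger potentials and logarithmic
Sobolev inequality for Schr\"odinger bridges}, arXiv:2301.00083.

\bibitem{ENT}
A. Eskenazis, P. Nayar, and T. Tkocz,
{\em Gaussian mixtures: entropy and geometric inequalities},
Ann. Probab. 46 (2018) 2908--2945.

\bibitem{GiTr}
D. Gilbarg and N.~S. Trudinger,
{\em Elliptic partial differential equations of second order}, 2nd ed.,
Springer-Verlag, Berlin, 1983.

\bibitem{GLL}
F. Gong, H. Li, and D. Luo,
{\em A probabilistic proof of the fundamental gap conjecture via the coupling by
reflection}, Potential Anal. 44 (2016) 423--442.

\bibitem{HaEl}
E.~M. Harrell II and Z. El Allali,
{\em Optimal bounds on the fundamental spectral gap with single-well
potentials}, arXiv:1807.08328.

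\bibitem{Hor}
M. Horv\'ath,
{\em On the first two eigenvalues of Sturm-Liouville operators},
Proc. Amer. Math. Soc. 131 (2003) 1215--1224.

\bibitem{KLS}
R. Kannan, L. Lov\'asz, and M. Simonovits,
{\em Isoperimetric problems for convex bodies and a localization lemma},
Discrete Comput. Geom. 13 (1995) 541--559.

\bibitem{Kan}
M. Kanter,
{\em Unimodality and dominance for symmetric random vectors},
Trans. Amer. Math. Soc. 229 (1977) 65--85.

\bibitem{KiSi}
W. Kirsch and B. Simon,
{\em Comparison theorems for the gap of Schr\"odinger operators},
J. Funct. Anal. 75 (1987) 396--410.

\bibitem{Lav}
R. Lavine,
{\em The eigenvalue gap for one-dimensional convex potentials},
Proc. Amer. Math. Soc. 121 (1994) 815--821.

\bibitem{SWYY}
I.~M. Singer, B. Wong, S.-T. Yau, and S.~S.-T. Yau,
{\em An estimate of the gap of the first two eigenvalues in the Schr\"odinger
operator}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 12 (1985) 319--333.

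\bibitem{Yau}
S.-T. Yau,
{\em Gap of the first two eigenvalues of the Schr\"odinger operator with
nonconvex potential}, Mat. Contemp. 35 (2008) 267--285.

\end{thebibliography}
\end{document}
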